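\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\Eel{E_\mathrm{el}}
\newcommand\Esur{E_\mathrm{sur}}
\newcommand\ATB{\mathcal A_{TB}}
\newcommand\ALR{\mathcal A_{LR}^\alpha}
\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}

\begin{document}

\begin{center}
{\LARGE A short proof of the energy scaling laws\\[1mm]
for twinning with variable volume fraction}\\[5mm]
Claude. Autonomous unpublished manuscript\\[5mm]
\begin{minipage}[c]{0.9\textwidth}
A slab made of two martensite variants can bend by forming twins whose volume
fraction changes across its thickness. Conti, Kohn and Misiats modeled this
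with geometrically linear elasticity and sharp interfaces, and they found the
scaling of the minimum energy for two Dirichlet problems and one Neumann
problem. We give a short proof of all three scaling laws, for the full range
of parameters. The lower bounds follow from a single inequality, which
controls the macroscopic bending by the elastic energy and the interfacial
area. Its central step is one integration by parts. This step replaces the
localization to small cubes and the Korn--Poincar\'e inequality for functions
with a small jump set, on which the original proof was built.
\end{minipage}
\end{center}

\section{Introduction}

Bending a bar of the shape-memory alloy InTl produces fine wedge-shaped twins,
with one variant prevailing near the top and the other near the bottom
\cite{CRW}. Conti, Kohn and Misiats \cite{CKM} proposed a variational model for
this pattern, in which a small parameter $\eps$ weighs surface energy against
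elastic energy. Their main results are three scaling laws, one for each of
three ways of bending the sample.

The upper bounds in these laws come from explicit constructions. The difficulty
lies in the lower bounds, especially when the bending is small, since
one variant may then occupy a small and irregular set. This is handled in
\cite{CKM} by working on cubes of the size of the microstructure and applying
a Korn--Poincar\'e inequality in the space $SBD^2$, due to Chambolle, Conti and
Francfort \cite{CCF}. The purpose of this paper is to show that neither is
needed. Our argument has three parts:

\begin{enumerate}
\item[(a)] We measure the bending by one explicit linear functional $\beta$ of
the displacement $u$. The classical Korn inequality shows that $\partial_1u_2$
and $\partial_1u_3$ are close to affine functions with slope $\beta$.

\item[(b)] We subtract from $u_2+u_3$ one of its translates in the thickness
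direction. After an affine correction this gives a small scalar function, whose
derivative in the direction $(0,1,1)$ takes, up to a small error, only three
values. None of them is zero if $\beta\neq0$. An integration by parts then
bounds $|\beta|$ in terms of the two energies.

\item[(c)] The resulting inequality involves neither $\eps$ nor any boundary
condition. Each of the three lower bounds follows from it in a few lines.
\end{enumerate}

No result of \cite{CKM} is used. Apart from basic properties of Sobolev and
$BV$ functions, the only tool is Korn's inequality on a square and on a cube.

Section \ref{sec:start} describes the model, states the results and explains
which ideas come from earlier work. Section \ref{sec:upper} contains the upper
bounds, and Section \ref{sec:lower} the lower bounds.

\section{Getting started}\label{sec:start}

\subsection{Problem set up}\label{subsec:setup}

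The model and its notation are those of \cite{CKM}. We set $\Omega:=(-1,1)^3$
and $S:=(-1,1)^2$. The letter $C$ denotes universal constants, which may change
from line to line.
\medskip

\noindent{\sc The energy.}
For $u\in W^{1,2}(\Omega;\R^3)$ let $e(u):=\frac12(Du+Du^T)$, with entries
$e_{ij}$. The two variants correspond to $e_{23}=1$ and $e_{23}=-1$. If
$|e_{23}|=1$ almost everywhere, the elastic energy is
\[
 \Eel[u]:=\int_\Omega\bigl(e_{11}^2+e_{22}^2+e_{33}^2+2e_{12}^2+2e_{13}^2\bigr)\,dx,
\]
and otherwise it is infinite. The surface energy is the total variation
$\Esur[u]:=|De_{23}|(\Omega)$, understood to be infinite if
$e_{23}\notin BV(\Omega)$. The total energy is
\[
 E_\eps[u]:=\Eel[u]+\eps\Esur[u].
\]

\noindent{\sc The boundary conditions.}
The model for a macroscopically bent state is
\[
 u^*(x):=(-x_2x_3,\ x_1x_3,\ x_1x_2),
\]
whose only nonzero strain components are $e_{23}=e_{32}=x_1$. The Dirichlet
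problems are posed on the classes
\begin{align*}
 \ATB&:=\{u\in W^{1,2}(\Omega;\R^3):\ u_2(\pm1,x_2,x_3)=\pm x_3,\
 u_3(\pm1,x_2,x_3)=\pm x_2\},\\
 \ALR&:=\{u\in W^{1,2}(\Omega;\R^3):\ u_3(x_1,x_2,\pm1)=\alpha x_1x_2\}.
\end{align*}
In the Neumann problem a load of strength $\gamma\in\R$ does the work
$\gamma M'(u)$, where
\begin{equation}\label{eq:M}
 M'(u):=\int_S x_2\bigl(u_1(x_1,x_2,1)-u_1(x_1,x_2,-1)\bigr)\,dx_1dx_2
 =\int_\Omega x_2\,\partial_3u_1\,dx .
\end{equation}

\noindent{\sc Korn's inequality.}
We use it in the following form (see, e.g., \cite[Chapter I]{OSY}). Let
$U=(-1,1)^n$ with $n\in\{2,3\}$, let $v\in W^{1,2}(U;\R^n)$, and let $A$ be
the average of $\frac12(Dv-Dv^T)$ over $U$. Then
\begin{equation}\label{eq:korn}
 \|Dv-A\|_{L^2(U)}\le C\|e(v)\|_{L^2(U)} .
\end{equation}

\noindent{\sc Existence of minimizers.}
The direct method applies to both Dirichlet problems. Indeed, let $u^j$ be a
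minimizing sequence; its energy is bounded by Section \ref{sec:upper}. By
\eqref{eq:korn} and Poincar\'e's inequality there are infinitesimal rigid
motions $R^j$ such that $u^j-R^j$ is bounded in $W^{1,2}$. Those traces of $R^j$
that enter the boundary condition are then bounded. Since rigid motions form a
finite-dimensional space, the same traces are attained by a bounded sequence of
rigid motions $\tilde R^j$. Thus $u^j-R^j+\tilde R^j$ is a bounded, admissible
minimizing sequence. A subsequence converges weakly in $W^{1,2}$, and by
compactness in $BV$ its strains $e_{23}$ converge in $L^1$. The limit satisfies
the boundary condition and $|e_{23}|=1$, and it is a minimizer by lower
semicontinuity.

\subsection{Main results}\label{subsec:results}

All the lower bounds come from the following inequality, proved in Section
\ref{subsec:key}.

\begin{prop}\label{prop:key}
There is $K>0$ such that every $u\in W^{1,2}(\Omega;\R^3)$ with finite elastic
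and surface energy satisfies
\begin{equation}\label{eq:key}
 |M'(u)|\le K\Bigl(\Eel[u]^{1/2}+\min\bigl\{1,\ \Eel[u]^{1/2}\Esur[u]\bigr\}\Bigr).
\end{equation}
\end{prop}

The first term on the right accounts for the elastic bending of a single
variant. The second accounts for bending by twinning, which saturates at an
amount of order one.

The next three statements are Theorems 2.2--2.4 of \cite{CKM}.

\begin{thm}\label{thm:TB}
For suitable constants $c_1,c_2>0$ and all $\eps\in(0,1]$,
\[
 c_1\eps^{2/3}\le\min_{u\in\ATB}E_\eps[u]\le c_2\eps^{2/3}.
\]
\end{thm}

\begin{thm}\label{thm:LR}
For suitable constants $d_1,d_2>0$, all $\eps\in(0,1]$ and all $\alpha\in[-1,1]$,
\[
 d_1\min\{\alpha^2,|\alpha|^{2/3}\eps^{2/3}\}\le\min_{u\in\ALR}E_\eps[u]
 \le d_2\min\{\alpha^2,|\alpha|^{2/3}\eps^{2/3}\}.
\]
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:TB} and \ref{thm:LR}]
Combine Propositions \ref{prop:ubD} and \ref{prop:lbD}. For Theorem
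\ref{thm:TB} take $\alpha=1$ and note that $\min\{1,\eps^{2/3}\}=\eps^{2/3}$.
\end{proof}

\begin{thm}\label{thm:N}
For a suitable constant $c>0$, all $\eps\in(0,1]$ and all $\gamma\in\R$,
\[
 c\min\Bigl\{-\gamma^2,\frac{\eps^{2/3}}{c^2}-|\gamma|\Bigr\}
 \le\inf_{u\in W^{1,2}(\Omega;\R^3)}\bigl(E_\eps[u]-\gamma M'(u)\bigr)
 \le\frac1c\min\bigl\{-\gamma^2,c^2\eps^{2/3}-|\gamma|\bigr\}.
\]
\end{thm}

\begin{proof}
By Propositions \ref{prop:ubN} and \ref{prop:lbN}, both inequalities hold with
$c:=\max\{96,K^2,2K\}$.
\end{proof}

\subsection{Related work}\label{subsec:related}

The closest work is \cite{CKM}, and we keep several of its ideas. The test
functions of Section \ref{sec:upper} are, up to minor changes, the ones
constructed there. Applying Korn's inequality on two families of planar slices
is the first step of \cite[Section 4.4]{CKM}, and comparing the displacement at
two different heights is an idea from \cite[Section 4.5]{CKM}.

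The differences are as follows. In the rigidity step we keep the information
that Korn's inequality gives on derivatives, and we differentiate a single
moment of $u_1$. This removes the lemma on almost bilinear functions and the
trace estimates. The argument of \cite[Section 4.5]{CKM} selects two small
cubes, applies \cite{CCF} and the relative isoperimetric inequality, and then
estimates affine maps outside an exceptional set. All of this is replaced by
Lemma \ref{lem:scalar}. Finally, the sharp estimate $|\beta|\le1+o(1)$ proved in
\cite{CKM} turns out to be unnecessary. That paper also gives a second proof of
the lower bound in Theorem \ref{thm:TB}, by duality, but only for displacements
of a special form.

Lemma \ref{lem:scalar} is a version of a principle used by Kohn and M\"uller
\cite{KM}: a sawtooth function with given slopes can be small only if it has
many teeth. The fact that $e(u)$ controls the derivative of $u\cdot\xi$ in the
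direction $\xi$ underlies the slicing theory of \cite{ACD}. Conti, Diermeier,
Melching and Zwicknagl \cite{CDMZ} used it, with an oblique direction $\xi$, to
prove lower bounds for a planar two-well problem. We use it in the same spirit,
though we do not restrict to lines. Truncation is a familiar device in proofs of
interpolation inequalities; see Ledoux \cite{Led} and Cinti and Otto \cite{CO}.

Recently Conti and Misiats \cite{CM} obtained scaling laws for a different
two-well problem, posed on a Lipschitz domain with boundary data given by the
average of the wells. Their abstract announces a short real-space proof of the
lower bounds. We have had access only to that abstract, so we cannot say how
much their method has in common with Lemma \ref{lem:scalar}. We know of no
earlier proof of Theorems \ref{thm:TB}--\ref{thm:N} other than the one in
\cite{CKM}.

\section{Upper bounds}\label{sec:upper}

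All our test functions have the form
\begin{equation}\label{eq:ansatz}
 u(x)=\alpha u^*(x)+\bigl(0,\psi(x_1,x_3),0\bigr)
\end{equation}
with $\alpha\in\R$ and $\psi$ Lipschitz. For such $u$ we have
$e_{11}=e_{22}=e_{33}=e_{13}=0$ and
\begin{equation}\label{eq:strains}
 e_{12}=\tfrac12\partial_1\psi,\qquad e_{23}=\alpha x_1+\tfrac12\partial_3\psi,
 \qquad M'(u)=-\tfrac83\alpha .
\end{equation}
Moreover $u_3=\alpha x_1x_2$, so $u\in\ALR$.

\begin{prop}\label{prop:ubD}
Let $\eps\in(0,1]$ and $\alpha\in[-1,1]$. There is a function $u$ of the form
\eqref{eq:ansatz} with
\[
 E_\eps[u]\le96\min\{\alpha^2,|\alpha|^{2/3}\eps^{2/3}\}.
\]
If $\alpha=1$, it belongs to $\ATB$.
\end{prop}

\begin{proof}
The choice $\psi:=2(1-\alpha x_1)x_3$ gives $e_{23}=1$ and $e_{12}=-\alpha x_3$,
so that
\begin{equation}\label{eq:single}
 E_\eps[u]=\tfrac{16}3\alpha^2 .
\end{equation}
This settles the case $\alpha^2<\eps$.

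Suppose now that $\alpha^2\ge\eps$, which includes the case $\alpha=1$. Let
$n:=\lceil(\alpha^2/\eps)^{1/3}\rceil$, so that $n\le2(\alpha^2/\eps)^{1/3}$. With
$y:=nx_3-\lfloor nx_3\rfloor$ we define
\[
 \psi:=\frac2n\min\bigl\{(1-\alpha x_1)\,y,\ (1+\alpha x_1)(1-y)\bigr\}.
\]
This expression vanishes for $y=0$ and $y=1$, so $\psi$ is Lipschitz. If
$\alpha=1$ it also vanishes for $x_1=\pm1$, and then $u\in\ATB$. By
\eqref{eq:strains}, $e_{23}=1$ where $2y<1+\alpha x_1$ and $e_{23}=-1$ where
$2y>1+\alpha x_1$. The interface therefore consists of at most $4n$ planar pieces,
each of area less than $5$, and $\Esur[u]\le40n$. Since $|e_{12}|\le|\alpha|/n$,
\[
 E_\eps[u]\le16\frac{\alpha^2}{n^2}+40\eps n\le96|\alpha|^{2/3}\eps^{2/3}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:ubN}
For all $\eps\in(0,1]$ and $\gamma\in\R$,
\[
 \inf_u\bigl(E_\eps[u]-\gamma M'(u)\bigr)\le
 \min\bigl\{-\tfrac13\gamma^2,\ 96\eps^{2/3}-\tfrac83|\gamma|\bigr\}.
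\]
\end{prop}

\begin{proof}
By \eqref{eq:strains}, $-\gamma M'(u)=\frac83\alpha\gamma$. Identity
\eqref{eq:single} holds for every real $\alpha$, and $\alpha=-\gamma/4$ gives the
first bound. For the second, use Proposition \ref{prop:ubD} with
$\alpha\in\{-1,1\}$ such that $\alpha\gamma=-|\gamma|$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Section \ref{subsec:rigid} proves the rigidity estimate, and Section
\ref{subsec:scalar} an inequality for scalar functions. These are combined in
Section \ref{subsec:key} to prove Proposition \ref{prop:key}. The boundary
conditions enter only in Sections \ref{subsec:D} and \ref{subsec:N}.

Throughout, $u\in W^{1,2}(\Omega;\R^3)$ has finite energy, as we may assume, and
\begin{equation}\label{eq:notation}
 \delta:=\Eel[u]^{1/2},\qquad P:=\Esur[u],\qquad \chi:=e_{23},\qquad
 \beta:=-\tfrac38M'(u).
\end{equation}
The normalization is chosen so that $\beta=\alpha$ for the functions in
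\eqref{eq:ansatz}. We write
\[
 f\approx g\quad\text{if}\quad\|f-g\|_{L^2(\Omega)}\le C\delta .
\]
By the Cauchy--Schwarz inequality, this relation persists if both sides are
multiplied by a fixed bounded weight and integrated over some or all of the
variables.

\subsection{Rigidity of the derivatives across the thickness}\label{subsec:rigid}

\begin{lem}\label{lem:rigid}
There are $a_2,a_3\in\R$ such that
\[
 \partial_1u_2\approx\beta x_3+a_2,\qquad \partial_1u_3\approx\beta x_2+a_3 .
\]
\end{lem}

\begin{proof}
Apply \eqref{eq:korn} to $(u_1,u_2)$ on almost every square
$\{x_3=\mathrm{const}\}$, and to $(u_1,u_3)$ on almost every square
$\{x_2=\mathrm{const}\}$. The component $e_{23}$ appears in neither estimate.
Squaring and integrating over the slices, we obtain $s,t\in L^2((-1,1))$ with
\begin{equation}\label{eq:slices}
 \partial_1u_2\approx s(x_3)\approx-\partial_2u_1,\qquad
 \partial_1u_3\approx t(x_2)\approx-\partial_3u_1 .
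\end{equation}
Define $w\in W^{1,2}((-1,1))$ by
\[
 w(x_3):=-\frac34\int_S x_2\,u_1\,dx_1dx_2
 =-\frac38\int_S(1-x_2^2)\,\partial_2u_1\,dx_1dx_2 ,
\]
where we integrated by parts in $x_2$. The weight $\frac38(1-x_2^2)$ has integral
one over $S$, so the second expression and \eqref{eq:slices} give $w\approx s$.
Differentiating the first expression gives
\[
 w'(x_3)=-\frac34\int_Sx_2\,\partial_3u_1\,dx_1dx_2
 \approx\frac34\int_Sx_2\,t(x_2)\,dx_1dx_2 ,
\]
and the right-hand side is a constant. The best constant approximation of $w'$ in
$L^2$ is its average, which equals $\beta$ by \eqref{eq:M}. Hence
$w'\approx\beta$, and Poincar\'e's inequality yields $a_2\in\R$ with
\[
 \partial_1u_2\approx s\approx w\approx\beta x_3+a_2 .
\]

Exchanging the indices $2$ and $3$, we find $\tilde\beta,a_3\in\R$ with
$\tilde\beta x_2+a_3\approx\partial_1u_3\approx-\partial_3u_1$. Multiplying by
$\frac38x_2$ and integrating over $\Omega$ shows that
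$|\tilde\beta-\beta|\le C\delta$. So $\tilde\beta$ may be replaced by $\beta$.
\end{proof}

\subsection{An inequality for scalar functions}\label{subsec:scalar}

Let $Q:=(-1,0)\times(-1,1)^2$ and $\partial_\xi:=\partial_2+\partial_3$, the
derivative along $\xi=(0,1,1)$.

\begin{lem}\label{lem:scalar}
Let $g\in W^{1,2}(Q)$, $m\in BV(Q;\{-2,0,2\})$, $b\in[-1,1]$ and $r\in L^2(Q)$
satisfy
\[
 \partial_\xi g=m-b+r .
\]
Then
\[
 |b|\le C\|r\|_{L^2(Q)}+C\|g\|_{L^2(Q)}\bigl(1+|Dm|(Q)\bigr).
\]
\end{lem}

\begin{proof}
Changing the signs of $g,m,b,r$ if necessary, we assume $b\in[0,1]$. Then
\begin{equation}\label{eq:pointwise}
 (m-1)(m-b)\ge b ,
\end{equation}
because the left-hand side equals $3(2+b)$, $b$ or $2-b$.

Fix once and for all $\zeta\in C^1_c(Q;[0,1])$ with $\int_Q\zeta\,dx=1$. For
$\lambda>\sqrt2\,\|g\|_{L^2(Q)}$ consider the smooth truncation
$T:=\lambda\tanh(g/\lambda)$. It satisfies $|T|\le\lambda$ and
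$\partial_\xi T=\tau\,\partial_\xi g$, where $\tau:=1-\tanh^2(g/\lambda)\in[0,1]$.
Since $\tau\ge1-g^2/\lambda^2$, we have $\int_Q\zeta\tau\,dx\ge\frac12$. We estimate
\[
 I:=\int_Q\zeta\,(m-1)\,\partial_\xi T\,dx
\]
from both sides. By \eqref{eq:pointwise} and $|m-1|\le3$,
\[
 I=\int_Q\zeta\tau\,(m-1)(m-b+r)\,dx\ \ge\ \frac b2-3\|r\|_{L^1(Q)} .
\]
On the other hand, integration by parts gives
\[
 I=\int_Q(m-1)\,\partial_\xi(\zeta T)\,dx-\int_Q(m-1)\,T\,\partial_\xi\zeta\,dx
 \ \le\ \sqrt2\,\lambda\,|Dm|(Q)+3\lambda\|\partial_\xi\zeta\|_{L^1(Q)} .
\]
Here the first integral is bounded using the definition of the total variation.
This applies, after mollification, because $\zeta T\in W^{1,2}(Q)$ has compact
support and $|\zeta T|\le\lambda$. We conclude by comparing the two bounds and
letting $\lambda\downarrow\sqrt2\,\|g\|_{L^2(Q)}$.
\end{proof}

\subsection{Bending is controlled by the two energies}\label{subsec:key}

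\begin{proof}[Proof of Proposition \ref{prop:key}]
In the notation \eqref{eq:notation}, we must show that
\begin{equation}\label{eq:goal}
 |\beta|\le C\bigl(\delta+\min\{1,\delta P\}\bigr).
\end{equation}

\emph{Step 1: Reduction to bounded $\beta$.}
We apply \eqref{eq:korn} on $\Omega$. Since $\int_\Omega x_2\,dx=0$ and
$\|e(u)\|_{L^2(\Omega)}\le4+\delta$,
\[
 |\beta|=\frac38\Bigl|\int_\Omega x_2\,(\partial_3u_1-A_{13})\,dx\Bigr|\le C_0(1+\delta)
\]
with a universal constant $C_0\ge1$. If $\delta\ge1$, this implies
\eqref{eq:goal}. We may therefore assume $|\beta|\le2C_0$, and it remains to prove
that $|\beta|\le C\delta(1+P)$.

\emph{Step 2: Comparison of two heights.}
Set $v:=\frac12(u_2+u_3)$ and $\ell:=\frac12\bigl(\beta(x_2+x_3)+a_2+a_3\bigr)$.
Then $\partial_\xi\ell=\beta$. By Lemma \ref{lem:rigid} and the definition of the
strain,
\begin{equation}\label{eq:scalarproblem}
 \partial_1v\approx\ell,\qquad
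 \partial_\xi v=\chi+\tfrac12(e_{22}+e_{33})\approx\chi .
\end{equation}
Let $h:=1/(2C_0)$ and $b:=h\beta\in[-1,1]$. For $x\in Q$ define
\begin{align*}
 g(x)&:=v(x_1+h,x_2,x_3)-v(x)-h\,\ell(x_2,x_3),\\
 m(x)&:=\chi(x_1+h,x_2,x_3)-\chi(x).
\end{align*}
Then $m$ takes values in $\{-2,0,2\}$, and $|Dm|(Q)\le2P$. Since
$g(x)=\int_0^h(\partial_1v-\ell)(x_1+z,x_2,x_3)\,dz$, the first relation in
\eqref{eq:scalarproblem} gives $\|g\|_{L^2(Q)}\le C\delta$. The second gives
$\partial_\xi g=m-b+r$ with $\|r\|_{L^2(Q)}\le C\delta$. Lemma \ref{lem:scalar} now
yields $h|\beta|\le C\delta(1+P)$. As $h$ is universal, the proof is complete.
\end{proof}

\subsection{Lower bound for the Dirichlet problems}\label{subsec:D}

\begin{prop}\label{prop:lbD}
There is $c>0$ with the following property. Let $\eps>0$, and suppose either that
$\alpha\in[-1,1]$ and $u\in\ALR$, or that $\alpha=1$ and $u\in\ATB$. Then
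\[
 E_\eps[u]\ge c\min\{\alpha^2,|\alpha|^{2/3}\eps^{2/3}\}.
\]
\end{prop}

\begin{proof}
We first check that $|\beta-\alpha|\le C\delta$. If $u\in\ATB$, then Lemma
\ref{lem:rigid} and the boundary condition give
\[
 \frac83\beta\approx\int_\Omega x_2\,\partial_1u_3\,dx=\int_S2x_2^2\,dx_2dx_3=\frac83 .
\]
If $u\in\ALR$, then $u_3-\alpha x_1x_2$ vanishes for $x_3=\pm1$, and its
$x_3$-derivative is $e_{33}\approx0$. Hence $u_3\approx\alpha x_1x_2$. Integrating
by parts in $x_1$ and using Lemma \ref{lem:rigid},
\[
 \frac89\alpha\approx\int_\Omega x_1x_2\,u_3\,dx
 =\frac12\int_\Omega(1-x_1^2)\,x_2\,\partial_1u_3\,dx\approx\frac89\beta .
\]

Write $E:=E_\eps[u]$, so that $\delta\le E^{1/2}$ and $P\le E/\eps$. By
\eqref{eq:goal},
\[
 |\alpha|\le C(\delta+\delta P)\le CE^{1/2}+C\frac{E^{3/2}}{\eps}.
\]
One of the last two terms is at least $|\alpha|/2$, which proves the assertion.
\end{proof}

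\subsection{Lower bound for the Neumann problem}\label{subsec:N}

\begin{prop}\label{prop:lbN}
Let $K$ be the constant of Proposition \ref{prop:key}. For all $\eps>0$,
$\gamma\in\R$ and $u\in W^{1,2}(\Omega;\R^3)$,
\[
 E_\eps[u]-\gamma M'(u)\ge\min\bigl\{-K^2\gamma^2,\ \eps^{2/3}-2K|\gamma|\bigr\}.
\]
\end{prop}

\begin{proof}
Let $E:=E_\eps[u]$ and $\theta:=\min\{1,\delta P\}\in[0,1]$. Then $\delta^2\le E$
and $\eps^{2/3}\theta\le(\eps\delta P)^{2/3}\le E$. Averaging these two
inequalities and using \eqref{eq:key}, we obtain
\begin{align*}
 E-\gamma M'(u)&\ge\bigl(\tfrac12\delta^2-K|\gamma|\delta\bigr)
 +\theta\bigl(\tfrac12\eps^{2/3}-K|\gamma|\bigr)\\
 &\ge-\tfrac12K^2\gamma^2+\min\bigl\{0,\ \tfrac12\eps^{2/3}-K|\gamma|\bigr\}.
\end{align*}
The assertion follows because $p+\min\{0,q\}\ge\min\{2p,2q\}$ whenever $p\le0$.
\end{proof}

\begin{rem}
The authors of \cite{CKM} expected that replacing the constraint $|e_{23}|=1$ by
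a quadratic penalty would not change their results in an essential way. The
proof above confirms this in the following form. Let $\chi\in BV(\Omega;\{\pm1\})$
be an independent unknown, and set
\[
 \delta^2:=\int_\Omega\bigl(e_{11}^2+e_{22}^2+e_{33}^2+2e_{12}^2+2e_{13}^2
 +2(e_{23}-\chi)^2\bigr)\,dx,\qquad P:=|D\chi|(\Omega).
\]
The identity $e_{23}=\chi$ was used only to obtain
$\|e(u)\|_{L^2(\Omega)}\le4+\delta$ and $\partial_\xi v\approx\chi$. Both relations
remain true, and the test functions of Section \ref{sec:upper} remain admissible.
Therefore Theorems \ref{thm:TB}--\ref{thm:N} also hold for the energy
$\delta^2+\eps P$, minimized over $u$ and $\chi$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ACD}
L.~Ambrosio, A.~Coscia and G.~Dal Maso,
Fine properties of functions with bounded deformation,
\emph{Arch. Rational Mech. Anal.} \textbf{139} (1997), 201--238.

\bibitem{CCF}
A.~Chambolle, S.~Conti and G.~Francfort,
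Korn--Poincar\'e inequalities for functions with a small jump set,
\emph{Indiana Univ. Math. J.} \textbf{65} (2016), 1373--1399.

\bibitem{CRW}
H.~D.~Chopra, A.~L.~Roytburd and M.~Wuttig,
\emph{Metall. Mater. Trans. A} \textbf{27} (1996), 1695--1700.

\bibitem{CO}
E.~Cinti and F.~Otto,
Interpolation inequalities in pattern formation,
\emph{J. Funct. Anal.} \textbf{271} (2016); arXiv:1509.01189.

\bibitem{CDMZ}
S.~Conti, J.~Diermeier, D.~Melching and B.~Zwicknagl,
Energy scaling laws for geometrically linear elasticity models for
microstructures in shape memory alloys,
\emph{ESAIM Control Optim. Calc. Var.} \textbf{26} (2020), Paper No.~115.

\bibitem{CKM}
S.~Conti, R.~V.~Kohn and O.~Misiats,
An energy minimization approach to twinning with variable volume fraction,
\emph{J. Elasticity} \textbf{155} (2024); arXiv:2206.09882.
Section and theorem numbers refer to the arXiv version.

\bibitem{CM}
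S.~Conti and O.~Misiats,
Scaling laws for linear-elastic two-variant martensitic phase transitions in
general domains, preprint (2026), arXiv:2611.04329.

\bibitem{KM}
R.~V.~Kohn and S.~M\"uller,
Surface energy and microstructure in coherent phase transitions,
\emph{Comm. Pure Appl. Math.} \textbf{47} (1994), 405--435.

\bibitem{Led}
M.~Ledoux,
On improved Sobolev embedding theorems,
\emph{Math. Res. Lett.} \textbf{10} (2003), 659--669.

\bibitem{OSY}
O.~A.~Oleinik, A.~S.~Shamaev and G.~A.~Yosifian,
\emph{Mathematical Problems in Elasticity and Homogenization},
North-Holland, Amsterdam, 1992.

\end{thebibliography}

\end{document}
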